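\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Jd}{J_{\rm diag}}
\newcommand{\tp}{{\rm t}}
\DeclareMathOperator{\rank}{rank}
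\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{Annihilators and Ranks of Fisher Integrals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Adamer, L{\H o}rincz, Sattelberger, and Sturmfels found the $D$-ideal that annihilates the normalizing constant of the Fisher model on a compact matrix group. We compute its holonomic rank for all such groups. For $\SO(n)$, the rank is $2^{n-1}$, and we show that restricting the ideal to diagonal matrices gives the full annihilator of the restricted function. This proves their conjecture for all $n$, in a stronger form that needs no Weyl closure. The restricted system is irreducible over the rational Weyl algebra and has an explicit Pfaffian form. It is a maximal $D$-ideal if and only if $n\le 5$.
\end{abstract}

\section{Introduction}

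The normalizing constant of an exponential family can often be evaluated through the linear differential equations it satisfies. This raises two algebraic problems. The first is to find all of these equations, that is, the annihilator of the function in the Weyl algebra. The second is to find the holonomic rank, which is the size of the first-order system that has to be integrated.

For the Fisher model on the rotation group, these problems go back to Sei et al.~\cite{sei}. Koyama~\cite{koyama} determined the annihilator $J$ of the normalizing constant $c(\Theta)$ on $\SO(n)$. Adamer, L{\H o}rincz, Sattelberger, and Sturmfels~\cite{ALSS} extended this to every compact connected group with a faithful representation $\pi$. Their main theorem says that the annihilator is an explicit maximal holonomic $D$-ideal $J_\pi$. They found its rank for $\SO(3)$ and for the standard representation of ${\rm SU}(m)$, and they asked for the rank in general. Work of Kapranov~\cite{kapranov} and of Fu and Li~\cite{fuli} on hypergeometric $D$-modules bounds the rank by the degree of the complexified group.

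Maximum likelihood estimation on $\SO(n)$ uses only the restriction $\tilde c$ of $c$ to diagonal matrices. This function is annihilated by the restriction ideal $\Jd$. It is conjectured in \cite[Section 3]{ALSS} that the annihilator of $\tilde c$ is the Weyl closure of $\Jd$. This was verified there for $n\le 3$, using a computation which shows that the Weyl closure is a maximal ideal. The same section suggests that the singular locus of its Fourier transform is a hyperplane arrangement. We settle these two questions and the rank problem.

The paper has the following structure. Section~\ref{sec2} recalls the objects from \cite{ALSS}. In Section~\ref{sec3}, we let Dunkl operators act on the restricted $D$-module, and we compute their action on principal minors. On the level of functions, the link to Dunkl theory is classical: $\tilde c$ is a generalized Bessel function of type $\mathsf D_n$; see \cite{dejeu,opdam}. What we need is an action on a module that may have torsion. It comes from a descent criterion of Lonergan~\cite{lonergan}.

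Section~\ref{sec4} contains our first main result, Theorem~\ref{thm:main}. For every $n$, the ideal $\Jd$ is itself the annihilator of $\tilde c$, and its rank is $2^{n-1}$. In Section~\ref{sec5}, we prove irreducibility over the rational Weyl algebra and confirm the hyperplane arrangement. Theorem~\ref{thm:max} shows that $\Jd$ is maximal precisely for $n\le5$. So the method used for $n=3$ could not have given the conjecture.

Section~\ref{sec6} treats arbitrary compact groups. Our second main result, Theorem~\ref{thm:rank}, is a closed formula for the rank of $J_\pi$. We reduce the rank to an Euler characteristic that was studied by Kaveh~\cite{kaveh} and computed by Kiritchenko~\cite{kir1,kir2}.

\section{The Fisher integral and its $D$-module}\label{sec2}

This section fixes notation. Let $G$ be a compact connected Lie group of dimension $d\geq1$, with Haar probability measure $\mu$ and a faithful representation $\pi\colon G\to\SL_n(\CC)$. The condition on the determinant is automatic if $\pi$ is real or $G$ is semisimple. We identify $G$ with its image. Its Zariski closure $G_\CC\subset\CC^{n\times n}$ has ideal $I_G$, coordinate ring $\CC[G]$, Lie algebra $\mathfrak g$, and a bi-invariant volume form $\omega$. For $\Theta=(t_{ij})$ and $Y=(y_{ij})$, set
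\[
\varphi\,=\,\sum_{i,j}t_{ij}y_{ij}\qquad\text{and}\qquad c(\Theta)\,=\,\int_G e^{\varphi}\,\mu(dY).
\]
Let $D_{n^2}$ be the Weyl algebra in the variables $t_{ij}$. The left ideal $J_\pi$ is generated by
\[
p(\partial)\ \ \text{for } p\in I_G\qquad\text{and}\qquad \sum_{i,j,k}\xi_{ij}\,t_{ik}\partial_{jk}\ \ \text{for }\xi\in\mathfrak g .
\]
By \cite[Corollary 6.7]{ALSS}, the module $M=D_{n^2}/J_\pi$ is simple and holonomic, and $J_\pi=\ann(c)$. We use the following standard description of $M$ as a space of integrands.

\begin{lemma}\label{lem:model}
The module $M$ is the quotient of $\CC[\Theta]\otimes\CC[G]$ by the span of the elements
\begin{equation}\label{eq:rel}
\xi f+f\cdot\xi\varphi ,
\end{equation}
where $\xi$ runs over the vector fields on $G_\CC$ that generate left or right multiplication. Here $\partial_{ij}$ acts by $f\mapsto\partial f/\partial t_{ij}+y_{ij}f$. Equivalently, $M$ is the top cohomology of $\CC[\Theta]\otimes\Omega^\bullet(G_\CC)$ with the differential ${\rm d}+{\rm d}\varphi\wedge$ along $G_\CC$.
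\end{lemma}

\begin{proof}
The map $t^a\partial^b\mapsto t^ay^b$ identifies $D_{n^2}/\langle p(\partial):p\in I_G\rangle$ with $\CC[\Theta]\otimes\CC[G]$. The endomorphism $f\mapsto\xi f+f\cdot\xi\varphi$ is $D_{n^2}$-linear. If $\xi$ generates left multiplication, it sends $1$ to the class of $\sum\xi_{ij}t_{ik}\partial_{jk}$. So $M$ is the quotient by these relations. For any vector field $\xi$ that preserves $\omega$, we have $({\rm d}+{\rm d}\varphi\wedge)(f\iota_\xi\omega)=(\xi f+f\cdot\xi\varphi)\,\omega$. The left vector fields trivialize the tangent bundle. This gives the last assertion, and it shows that right multiplication adds no new relations.
\end{proof}

Until Section~\ref{sec6}, we take $G=\SO(n)$ with $n\ge2$, and we write $J=J_\pi$. Let $D_n$ and $R_n$ be the Weyl algebra and the rational Weyl algebra in the variables $x_i=t_{ii}$. The Weyl closure of a $D_n$-ideal $I$ is $W(I)=R_nI\cap D_n$. We study
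\[
\tilde c(x)=c(\diag(x_1,\dots,x_n))\qquad\text{and}\qquad
\Jd=\Bigl(J+\sum_{i\ne j}t_{ij}D_{n^2}\Bigr)\cap D_n .
\]
The restricted module $N=M/\sum_{i\neq j}t_{ij}M$ is holonomic. It is the quotient of $\CC[x]\otimes\CC[G]$ by the relations \eqref{eq:rel}, where now $\varphi=\sum x_iy_{ii}$. We write $[f]$ for the class of $f$ in $N$. Then $\Jd$ is the annihilator of $[1]$. Integration defines a $D_n$-linear map to the entire functions,
\[
\mathcal I\colon\, [f]\,\mapsto\,\int_Gf\,e^\varphi\,\mu(dY),\qquad\text{with}\quad \mathcal I[1]=\tilde c .
\]
This map is not injective in general. Our task is to show that it is injective on $D_n[1]$.

\section{Descent and Dunkl operators}\label{sec3}

Let $\cW$ be the Weyl group of type $\mathsf D_n$. It acts on $\CC^n$ by permutations and even sign changes. Its positive roots are the linear forms $x_i\pm x_j$ for $i<j$. Sums indexed by roots run over positive roots, and $s_\alpha$ is the reflection in the hyperplane $\alpha=0$.

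Consider pairs $(Q_1,Q_2)$ of signed permutation matrices with the same underlying permutation and the same determinant. They act by $\Theta\mapsto Q_1\Theta Q_2^\tp$ and $Y\mapsto Q_1YQ_2^\tp$. This action preserves $\varphi$, $\mu$, and the span of the relations \eqref{eq:rel}, so it passes to $M$ and $N$. On diagonal matrices it induces the group $\cW$. The kernel $Z$ consists of the pairs $(Q,Q)$ with $Q$ diagonal. Hence the invariants $N_0=N^Z$ form a $\cW$-equivariant $D_n$-module that contains $[1]$.

\begin{lemma}\label{lem:rankone}
For each root $\alpha$, multiplication by $\alpha$ is a bijection from the $s_\alpha$-invariant part of $N_0$ to the $s_\alpha$-anti-invariant part.
\end{lemma}

\begin{proof}
Let $\alpha=x_i\mp x_j$, and let $\varrho(\theta)$ be the rotation by $\theta$ in the $(i,j)$-plane. The circle group acts on $\Theta$ by $\varrho(\theta)\,\Theta\,\varrho(\pm\theta)^\tp$, and in the same way on $Y$. So it acts on $M$, and this action is locally finite. The element with $\theta=\pi/2$ is a lift $\dot s$ of $s_\alpha$.

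The circle fixes every diagonal matrix with $\alpha=0$. Let $U$ be the space of linear forms that vanish on these matrices. It is spanned by $\alpha$ and the $t_{kl}$ with $k\neq l$. In orthonormal coordinates that extend a basis $(u_a)$ of $U$, the circle is generated by a vector field $\zeta=\sum z_{ab}\,u_a\,\partial/\partial u_b$. Let $\zeta'$ be the corresponding vector field on $G_\CC$. Since $\zeta\varphi+\zeta'\varphi=0$, we have
\[
\zeta f+\zeta'f\,=\,(\zeta f+f\cdot\zeta\varphi)+(\zeta'f+f\cdot\zeta'\varphi).
\]
The last summand vanishes in $M$. So the infinitesimal action of the circle on $M$ is the action of the operator $\zeta\in D_{n^2}$.

Let $K$ be the Koszul complex $M\otimes\bigwedge^\bullet U$, with differential $\sum u_a\otimes\iota_a$. The anticommutator of this differential with $\sum z_{ab}\,\partial/\partial u_b\otimes (u_a\wedge)$ equals $\zeta\otimes1+1\otimes\sum z_{ab}\,u_a\wedge\iota_b$. This is the infinitesimal action on $K$. Hence the circle acts trivially on the homology of $K$.

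We have $H_0(K)=N/\alpha N$. Taking the coefficient of $\alpha\in U$ maps $H_1(K)$ onto the kernel of $\alpha$ on $N$. Since $\dot s\alpha=-\alpha$, the element $\dot s$ acts by $+1$ on the cokernel of $\alpha$ and by $-1$ on its kernel. The lemma follows by passing to $Z$-invariants.
\end{proof}

Write $\cA=\CC[x]^\cW=\CC[q_1,\dots,q_n]$, and let $D_\cA$ be the Weyl algebra in $q_1,\dots,q_n$. Given Lemma~\ref{lem:rankone}, the first assertion below is a case of Lonergan's theorem~\cite{lonergan}. We include a short proof.

\begin{proposition}\label{prop:descent}
Set $\cN=N_0^\cW$. The map $\CC[x]\otimes_\cA\cN\to N_0$ is an isomorphism. Moreover, $\cN$ is a $D_\cA$-module, and the $D_n$-module $N_0$ is its pullback.
\end{proposition}

\begin{proof}
The property in Lemma~\ref{lem:rankone} holds for both sides, and it passes to kernels and cokernels of equivariant maps. The kernel and cokernel of our map have no $\cW$-invariants. So it suffices to show that a nonzero equivariant $\CC[x]$-module $L$ with this property has a nonzero invariant.

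Let $\mathfrak q\subset\cA$ be an associated prime of $L$, and let $\Bbbk$ be an algebraic closure of its residue field. We may replace $L$ by the nonzero module $\{m\in L:\mathfrak qm=0\}\otimes_\cA\Bbbk$. Now $L$ is a module over the Artinian algebra $\CC[x]\otimes_\cA\Bbbk$, whose maximal ideals $\mathfrak m_b$ correspond to the points $b$ of one orbit. By nilpotence, the quotient $\bigoplus_bL/\mathfrak m_bL$ is nonzero. The stabilizer of $b$ is generated by the $s_\alpha$ with $\alpha(b)=0$. These act trivially on $L/\mathfrak m_bL$, because $(1-s_\alpha)L\subset\alpha L$. Thus the quotient has a nonzero invariant, and so does $L$.

The de Rham complex of $N_0$ is now $\Omega^\bullet_{\CC[x]}\otimes_\cA\cN$. Solomon's theorem~\cite{solomon} states that $(\Omega^\bullet_{\CC[x]})^\cW=\Omega^\bullet_\cA$. So the invariant subcomplex is $\Omega_\cA^\bullet\otimes_\cA\cN$. Its differential is an integrable connection on $\cN$, which pulls back to the given one on $N_0$.
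\end{proof}

Choose a basis of the free $\cA$-module $\CC[x]$, and let $\cH$ be the algebra of $|\cW|\times|\cW|$ matrices over $D_\cA$. It acts faithfully on $\CC[x]=\cA^{|\cW|}$, and it also acts on $N_0=\cN^{|\cW|}$. It contains ${\rm End}_\cA(\CC[x])$, and hence $\CC[x]$, $\cW$, and the divided differences $\Delta_\alpha=\alpha^{-1}(1-s_\alpha)$. It contains $\partial_1,\dots,\partial_n$ by the chain rule. By Proposition~\ref{prop:descent}, the action of $\cH$ on $N_0$ extends those of $D_n$ and $\cW$. By Lemma~\ref{lem:rankone}, the element $\Delta_\alpha m$ is the unique $s_\alpha$-invariant solution $m'\in N_0$ of $\alpha m'=m-s_\alpha m$.

In particular, $\cH$ contains the \emph{Dunkl operators} with multiplicity $1/2$:
\[
T_i\,=\,\partial_i+\frac12\sum_{j\ne i}\bigl(\Delta_{x_i-x_j}+\Delta_{x_i+x_j}\bigr).
\]
They commute with each other, and $\cW$ permutes them up to sign as it does the $\partial_i$; see~\cite{dunkl}.

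For $S\subset\{1,\dots,n\}$, let $Y_S$ be the principal submatrix of $Y$ indexed by $S$, and set $C_S=[\det Y_S]\in N_0$. Complementary principal minors of a rotation matrix agree, so $C_S=C_{S^c}$. We write $\triangle$ for the symmetric difference.

\begin{proposition}\label{prop:minors}
The identity $\,T_i\,C_S=C_{S\triangle\{i\}}\,$ holds in $N_0$ for all $i$ and $S$.
\end{proposition}

\begin{proof}
After passing to the complement, we may assume $i\in S$. Set $S_0=S\setminus\{i\}$. Let $m_{ab}$ be the minor of $Y$ with rows $(S_0,a)$ and columns $(S_0,b)$, in this order. Thus $C_S=[m_{ii}]$. For $j\in S_0$, the reflections in $x_i\pm x_j$ fix $C_S$, so these roots contribute nothing.

Fix $j\notin S$. Let $\xi$ rotate the rows $i,j$, and let $\eta$ rotate the columns $i,j$:
\[
\xi y_{ik}=y_{jk},\quad \xi y_{jk}=-y_{ik},\qquad \eta y_{ki}=y_{kj},\quad\eta y_{kj}=-y_{ki}.
\]
Then $(\xi\pm\eta)\varphi=(x_i\mp x_j)(y_{ji}\pm y_{ij})$ and $(\xi\pm\eta)(m_{ji}\pm m_{ij})=-2(m_{ii}\mp m_{jj})$. The relation \eqref{eq:rel} gives
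\[
[m_{ii}\mp m_{jj}]\,=\,(x_i\mp x_j)\cdot\tfrac12\bigl[(y_{ji}\pm y_{ij})(m_{ji}\pm m_{ij})\bigr].
\]
For $\alpha=x_i\mp x_j$, the left side is $(1-s_\alpha)C_S$. The second factor on the right is invariant under $Z$ and $s_\alpha$, so it equals $\Delta_\alpha C_S$. We sum over both signs and all $j$. Since $m_{ij}=m_{ji}=0$ for $j\in S_0$, we get
\[
T_i\,C_S\,=\,\frac12\sum_{j=1}^n\,[\,y_{ij}m_{ij}+y_{ji}m_{ji}\,].
\]
The minor $m_{ij}$ is linear in its last column, and $\sum_jy_{ij}y_{kj}=\delta_{ik}$. Hence $\sum_jy_{ij}m_{ij}=\det Y_{S_0}$. By transposition, $\sum_jy_{ji}m_{ji}=\det Y_{S_0}$ as well.
\end{proof}

\section{Holonomic representation on the diagonal}\label{sec4}

By Proposition~\ref{prop:minors}, the element $\sum_SC_S=[\det({\rm Id}+Y)]$ is fixed by every $T_i$. It is also fixed by the symmetric group $\mathfrak S_n$. We compare it with the universal element that has these properties. Set
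\[
\cP\,=\,\cH\Big/\Bigl(\,\sum_{i=1}^n\cH\,(T_i-1)+\sum_{\sigma\in\mathfrak S_n}\cH\,(\sigma-1)\Bigr).
\]
Let $\cE\subset\{\pm1\}^n$ be the set of the $2^{n-1}$ even sign vectors. We regard $\epsilon\in\cE$ also as an element of $\cW$, and we write $E_\epsilon$ for its class in $\cP$. Then $wE_\epsilon=E_{w\epsilon}$ and $T_iE_\epsilon=\epsilon_iE_\epsilon$.

\begin{lemma}\label{lem:flat}
The module $\cP$ is torsion-free over $\CC[x]$. The elements $E_\epsilon$ form a basis of the vector space $V=\CC(x)\otimes_{\CC[x]}\cP$.
\end{lemma}

\begin{proof}
Let $K=\cH\otimes\bigwedge^\bullet\CC^n$ be the Koszul complex for right multiplication by the commuting elements $T_i-1$. It is a complex of free left $\CC[x]$-modules. Averaging over $\mathfrak S_n$ on the right shows that $\cP$ is a direct summand of $H_0(K)$.

We first show that every fiber of $K$ is exact in positive degrees. Let $\Bbbk\supset\CC$ be a field, viewed as a $\CC[x]$-module through a point $a\in\Bbbk^n$. Let $\mathfrak m\subset\Bbbk[x]$ be the radical ideal of the orbit $\cW a$. Send $h\in\cH$ to the functional $f\mapsto(hf)(a)$ on $\Bbbk[x]$. The standard basis of $\Bbbk\otimes_{\CC[x]}\cH$ goes to the functionals that evaluate the $q$-derivatives of the $\cA$-coordinates of $f$ at $q(a)$. Hence $\Bbbk\otimes_{\CC[x]}\cH$ is the space of functionals that vanish on some power of $\mathfrak m$. We filter it by order, and we filter $\Bbbk\otimes K$ by order plus homological degree.

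The operator $T_i-1$ maps $\mathfrak m^{j+1}$ into $\mathfrak m^j$. At a point $b\in\cW a$, only $\partial_i$ and the $\Delta_\alpha$ with $\alpha(b)=0$ lower the order of vanishing. So the associated graded complex is the graded dual of a direct sum over $b\in\cW a$. The summand at $b$ consists of the polynomial differential forms in $x-b$, with differential
\[
{\rm d}_b\,=\,{\rm d}+\frac12\sum_{\alpha(b)=0}\frac{{\rm d}\alpha}{\alpha}\wedge(1-s_\alpha).
\]
We use the homotopy of Dunkl, de Jeu, and Opdam~\cite{DJO}. Let $\iota$ be contraction with the Euler field centered at $b$. On forms of total degree $j$,
\[
{\rm d}_b\,\iota+\iota\,{\rm d}_b\,=\,j+\frac12\sum_{\alpha(b)=0}(1-s_\alpha).
\]
The sum is central in the group algebra of the stabilizer, and its eigenvalues are nonnegative rational numbers. So the right side is invertible for $j>0$. Therefore $H_p(\Bbbk\otimes K)=0$ for $p>0$.

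We claim that, for every prime $\mathfrak p$ and $B=\CC[x]/\mathfrak p$, the complex $B\otimes K$ is exact in positive degrees and $H_0(B\otimes K)$ is torsion-free over $B$. By Noetherian induction, assume this for all larger primes. For $0\ne f\in B$, the module $B/f$ has a finite filtration whose quotients come from larger primes. Thus $H_{p+1}(B/f\otimes K)=0$, and $f$ is injective on $H_p(B\otimes K)$, for all $p\geq0$. So $H_p(B\otimes K)$ embeds into the homology of the fiber over the fraction field of $B$. This proves the claim. The case $\mathfrak p=0$ shows that $\cP$ is torsion-free.

Finally, let $a$ be the generic point. The functional given by $wT^\beta$ has leading term $\partial^\beta$ at $w^{-1}a$. Hence these elements form a basis of $\CC(x)\otimes\cH$, and $V$ has a basis indexed by $\cW/\mathfrak S_n=\cE$.
\end{proof}

The space $V$ is a $\cW$-equivariant $R_n$-module. The derivative in a direction $v\in\CC^n$ acts by
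\begin{equation}\label{eq:kz}
\partial_vE_\epsilon\,=\,\langle\epsilon,v\rangle E_\epsilon-\frac12\sum_\alpha\frac{\alpha(v)}{\alpha(x)}\,(E_\epsilon-E_{s_\alpha\epsilon}).
\end{equation}
This is a system of Knizhnik--Zamolodchikov type, as in \cite{opdam}.

\begin{lemma}\label{lem:stable}
The only $\cW$-stable $R_n$-submodules of $V$ are $0$ and $V$.
\end{lemma}

\begin{proof}
Let $\cO_\infty\subset\CC(x)$ be the valuation ring of rational functions of degree at most $0$, and let $\Lambda=\bigoplus_\epsilon\cO_\infty E_\epsilon$. For a submodule $V'\neq0$, the reduction of $V'\cap\Lambda$ modulo the maximal ideal has the same dimension as $V'$. By \eqref{eq:kz}, the operator $\partial_i$ preserves $\Lambda$ and acts on its reduction by the diagonal matrix $(\epsilon_i)_{\epsilon\in\cE}$. So the reduction of $V'\cap\Lambda$ is spanned by some of the $E_\epsilon$. If $V'$ is $\cW$-stable, then all of them occur.
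\end{proof}

We can now prove the conjecture of \cite{ALSS} in its stronger form.

\begin{theorem}\label{thm:main}
For all $n\geq2$, we have
\[
\Jd\,=\,W(\Jd)\,=\,\ann_{D_n}(\tilde c).
\]
Moreover, $R_n/R_n\Jd\cong V$, so the holonomic rank of this ideal is $2^{n-1}$.
\end{theorem}

\begin{proof}
There is an $\cH$-linear map $\psi\colon\cP\to N_0$ with $1\mapsto\sum_SC_S$. It sends $E_\epsilon$ to $\sum_S\epsilon^SC_S$, where $\epsilon^S=\prod_{i\in S}\epsilon_i$. Therefore it sends the invariant element $e=2^{-n}\sum_\epsilon E_\epsilon$ to $[1]$.

The composition $\mathcal I\circ\psi$ extends to a nonzero $\cW$-equivariant $R_n$-linear map from $V$ to the meromorphic functions on $\CC^n$. This extension is injective by Lemma~\ref{lem:stable}. Since $\cP\subset V$ by Lemma~\ref{lem:flat}, the map $\mathcal I\circ\psi$ is injective.

Suppose that $P\in D_n$ annihilates $\tilde c=\mathcal I\psi(e)$. Then $Pe=0$, so $P[1]=0$, and so $P\in\Jd$. The reverse inclusion is clear. The annihilator of $e\in V$ is Weyl-closed. Finally, $R_ne=V$ by Lemma~\ref{lem:stable}.
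\end{proof}

\begin{remark}
Proposition 3.6 in the arXiv version of \cite{ALSS} states that the inclusion $\Jd\subset W(\Jd)$ is strict. The argument given there shows only that a smaller ideal $I\subset\Jd$ is not Weyl-closed for $n=3$. The operator that has to be added to $I$ is
\[
x_1\partial_1\partial_3+x_2\partial_2\partial_3+x_3\partial_3^2-x_2\partial_1-x_1\partial_2-x_3+2\partial_3 .
\]
It does lie in $\Jd$. Indeed, it sends $[1]$ to $\sum_{j=1}^2[\,y_{33}-y_{j3}(x_3y_{j3}-x_jy_{3j})\,]$. Up to sign, the $j$th summand is the relation \eqref{eq:rel} for $f=y_{j3}$ and the rotation of the rows $3$ and $j$.
\end{remark}

The Pfaffian system for $\SO(3)$ in \cite[Theorem 2]{sei} extends to all $n$ as follows.

\begin{corollary}\label{cor:pfaff}
The functions $c_S=\int_G\det(Y_S)\,e^\varphi\,\mu(dY)$, with $S$ taken up to complement, form a $\CC(x)$-basis of $R_n\tilde c$. They satisfy $c_\emptyset=\tilde c$ and
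\[
\partial_i\,c_S\,=\,c_{S\triangle\{i\}}+\sum_{j\ne i,\ |S\cap\{i,j\}|=1}\frac{x_j\,c_{S\triangle\{i,j\}}-x_i\,c_S}{x_i^2-x_j^2}.
\]
Along a ray, the poles on the hyperplanes $x_i=\pm x_j$ cancel:
\[
\frac{d}{dt}\,c_S(tx)\,=\,\sum_{i=1}^nx_i\,c_{S\triangle\{i\}}(tx)-\frac{|S|\,(n-|S|)}{t}\,c_S(tx).
\]
\end{corollary}

\begin{proof}
The $2^{n-1}$ functions $c_S$ span the image of $V$, so they form a basis. The first equation is Proposition~\ref{prop:minors} after applying $\mathcal I$. The second follows by multiplying with $x_i$ and summing over $i$.
\end{proof}

\section{Simplicity and singularities}\label{sec5}

The module $M$ is simple. We now ask how much of this survives on the diagonal. By Theorem~\ref{thm:main}, we can identify $\cM=D_n/\Jd$ with $D_ne\subset V$.

\begin{proposition}\label{prop:irr}
Every meromorphic solution of $\Jd$ on $\CC^n$ is a constant multiple of $\tilde c$. The $R_n$-module $V$ is simple.
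\end{proposition}

\begin{proof}
A meromorphic solution amounts to a meromorphic vector $F=(F_\epsilon)$ with
\[
\partial_vF\,=\,\Bigl(\Lambda_v-\frac12\sum_\alpha\frac{\alpha(v)}{\alpha(x)}(1-s_\alpha)\Bigr)F .
\]
Here $\Lambda_v$ is the diagonal matrix with entries $\langle\epsilon,v\rangle$, and $s_\alpha$ permutes the coordinates of $F$. Poles can occur only on root hyperplanes. Suppose there is a pole along $\alpha=0$. Take $v$ normal to this hyperplane with $\alpha(v)=1$, and expand $F=\sum_{j}F_j\alpha^j$ near a general point of it. The lowest order equation shows that the pole is simple and that $s_\alpha F_{-1}=-F_{-1}$. The next equation reads
\[
\tfrac12(1-s_\alpha)F_0\,=\,BF_{-1},\qquad\text{where}\quad B=\Lambda_v-\frac12\sum_{\beta\ne\alpha}\frac{\beta(v)}{\beta(x)}(1-s_\beta).
\]
On the hyperplane, $B$ anticommutes with $s_\alpha$. So the right side is invariant and the left side is anti-invariant. Hence $BF_{-1}=0$. Now $\Lambda_v$ is injective on anti-invariant vectors, and $B(tx)\to\Lambda_v$ as $t\to\infty$. So $B$ is injective on such vectors at a general point. This gives $F_{-1}=0$, a contradiction.

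Thus $F$ is entire. Its lowest homogeneous part, say of degree $j$, is annihilated by $j+\frac12\sum_\alpha(1-s_\alpha)$. This forces $j=0$ and $F(0)\in\CC\cdot(1,\dots,1)$. The first assertion follows.

The socle of $V$ is $\cW$-stable, so $V$ is semisimple by Lemma~\ref{lem:stable}. We have shown that the embedding of $V$ into the meromorphic functions spans the space of all $R_n$-linear maps to them. So every endomorphism of $V$ is a scalar, and $V$ is simple.
\end{proof}

The Fourier transform $(\,\cdot\,)^{\mathcal F}$ replaces $\partial_i$ by $y_i$ and $x_i$ by $-\partial/\partial y_i$. A \emph{flat} is an intersection of root hyperplanes, possibly $\CC^n$ itself.

\begin{corollary}\label{cor:sing}
Let $n\ge3$. Then $\Sing(\Jd)$ is the union of all hyperplanes $x_i=\pm x_j$. The singular locus of $\Jd^{\mathcal F}$ is a union of affine hyperplanes $\epsilon+X^\perp$, where $\epsilon\in\cE$ and $X$ is a one-dimensional flat.
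\end{corollary}

\begin{proof}
By \eqref{eq:kz}, the set $\Sing(\Jd)$ lies in the union of the root hyperplanes, which $\cW$ permutes transitively. If it contained none of them, then it would have codimension at least two. All local solutions would then extend to entire functions, contrary to Proposition~\ref{prop:irr}.

Filter $D_n$ by the degree in $x$. Give the module $\sum_\epsilon D_nE_\epsilon\supset\cM$ the good filtration generated by the $E_\epsilon$. Let $X$ be a flat, let $v\in X$, and let $h_X$ be the product of the roots that do not vanish on $X$. By \eqref{eq:kz}, the operator $\prod_\epsilon(\partial_v-\langle\epsilon,v\rangle)$ sends each generator to a combination of generators whose coefficients have negative degree in $\CC[x,h_X^{-1}]$. Hence $h_X(x)\prod_\epsilon\langle y-\epsilon,v\rangle$ vanishes on the characteristic variety of $\cM^{\mathcal F}$.

Let $(x,y)$ be a point of this variety, and take for $X$ the smallest flat containing $x$. Since $v\in X$ is arbitrary, $y\in\epsilon+X^\perp$ for some $\epsilon$. By Bernstein's inequality, the characteristic variety is a union of some of the $n$-dimensional spaces $X\times(\epsilon+X^\perp)$. So the singular locus is a union of some of the spaces $\epsilon+X^\perp$ with $X\ne0$.

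Since $V$ is simple, $\cM$ has a unique simple submodule. The support of its Fourier transform is irreducible and $\cW$-stable. It is therefore an affine space $\epsilon+X^\perp$ that contains $\cE$, so it equals $\CC^n$. Thus $\cM^{\mathcal F}$ is torsion-free over $\CC[y]$. The singular locus of a torsion-free holonomic module is a hypersurface \cite[Section 1.1]{lorincz}. This completes the proof.
\end{proof}

Over the polynomial Weyl algebra, the answer depends on $n$.

\begin{theorem}\label{thm:max}
The $D_n$-ideal $\Jd$ is maximal if and only if $n\le5$.
\end{theorem}

\begin{proof}[Proof for $n\le5$]
Suppose that $Q$ is a nonzero proper quotient of $\cM$, and let $\bar e$ be the image of $e$. By Proposition~\ref{prop:irr}, $Q$ is a torsion module. Let $\mathfrak p$ be a minimal prime over the annihilator of $\bar e$ in $\CC[x]$. Then $Q_{\mathfrak p}\neq0$, and each of its elements is killed by a power of $\mathfrak p$. Set $\cO=\CC[x]_{\mathfrak p}$ and $\cL=\bigoplus_\epsilon\cO E_\epsilon$. If $\mathfrak p$ contains no root, then $\cL$ is a $D_n$-module. In that case $Q_{\mathfrak p}$ is a finitely generated $\cO$-module with a connection, so it is free, which is impossible.

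So the roots in $\mathfrak p$ span a space of dimension $k\geq1$. Let $u_1,\dots,u_k$ be an orthonormal basis of this space, let $\mathfrak a\subset\cO$ be the ideal they generate, and let $\cW'$ be the corresponding reflection group. Set
\[
\theta=\sum_{a=1}^k u_a\frac{\partial}{\partial u_a}\qquad\text{and}\qquad\Omega=\frac12\sum_{\alpha\in\mathfrak p}(1-s_\alpha).
\]
By \eqref{eq:kz}, the operator $\theta$ preserves each $\mathfrak a^j\cL$. It acts on
\[
\mathfrak a^j\cL/\mathfrak a^{j+1}\cL\,=\,\cO/\mathfrak a\otimes\CC[u]_j\otimes\CC^\cE
\]
as $j-\Omega$, with $\Omega$ acting on the last factor. On the $\cW'$-invariants, its eigenvalues are therefore $j-\Omega(\tau)$, where $\tau$ is an irreducible representation that occurs in both $\CC^\cE$ and $\CC[u]_j$.

We claim that $\Omega(\tau)-j<k$. It suffices to check this for each factor of $\cW'$. There are two kinds of factors, and $2\le m\le5$ in both.
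\begin{itemize}
\item A factor $\mathfrak S_m$ has rank $m-1$. Since $\CC^\cE\subset(\CC^2)^{\otimes n}$, only partitions $(m-r,r)$ occur. For these, $\Omega=r(m-r+1)/2$ and $j\ge r$. So $\Omega-j\le r(m-r-1)/2<m-1$.
\item A factor of type $\mathsf D_m$ has rank $m$. Consider the span of those vectors $\sum_\epsilon\epsilon^SE_\epsilon$ for which $S$ contains $r$ or $m-r$ of its $m$ indices, where $r\le m/2$. On this span, $\Omega=r(m-r)$. The characters of the even sign changes force $j\ge r$. So $\Omega-j\le r(m-r-1)<m$.
\end{itemize}

The element $e$ is invariant, and $\theta$ commutes with $\cW'$. Hence, for every $j$, there is a nonzero polynomial $b$ with all roots greater than $-k$ such that $b(\theta)e\in\mathfrak a^j\cL$. The image of the finitely generated module $\cL\cap\cM_{\mathfrak p}$ in $Q_{\mathfrak p}$ is killed by a power of $\mathfrak a$. By the Artin--Rees Lemma, $b(\theta)\bar e=0$ in $Q_{\mathfrak p}$ when $j$ is large. On the other hand, the $u_a$ act locally nilpotently on $Q_{\mathfrak p}$. By Kashiwara's Equivalence \cite[Section 1.6]{htt}, $\theta$ is diagonalizable on $Q_{\mathfrak p}$, with eigenvalues among $-k,-k-1,\dots$. So $\bar e=0$ in $Q_{\mathfrak p}$, a contradiction.
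\end{proof}

The inequality $r(m-r-1)<m$ first fails at $m=6$. To show that this produces a proper quotient, we construct a nonzero period at infinity of $\SO(6,\CC)$.

Let $L,L'\subset\CC^6$ be a general pair of isotropic planes, and let $L_0=(L+L')^\perp$. Let $\mathsf U_+$ and $\mathsf U_-$ be the unipotent radicals of the stabilizers of $L$ and $L'$. With blocks taken for $\CC^6=L\oplus L_0\oplus L'$, the big cell $\mathcal B\subset\SO(6,\CC)$ consists of the matrices
\[
Y\,=\,u_-\cdot\diag(A,r,A^{-\tp})\cdot u_+\,=\,Y_1+Y_0+Y_{-1}.
\]
Here $u_\pm\in\mathsf U_\pm$, $A\in\GL_2$, and $r\in\SO(L_0)\cong\CC^*$. The three summands come from the three blocks. The matrix $A$ acts on ${\rm Lie}(\mathsf U_+)=(L\otimes L_0)\oplus\bigwedge^2L$ with determinant $\det(A)^3$. Hence
\begin{equation}\label{eq:haar}
\omega\,=\,\omega_1\wedge\frac{{\rm d}r}{r},\qquad\text{where}\quad\omega_1=\det(A)^3\,{\rm d}u_-\wedge{\rm d}^\times\!A\wedge{\rm d}u_+ ,
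\end{equation}
and the three factors of $\omega_1$ are invariant volume forms. Let $p_0\colon\mathcal B\to\CC^6$ record the diagonal entries of $Y_1$ in the standard basis. We write $\omega/{\rm d}p_0$ for the Gelfand--Leray form on its fibers.

\begin{lemma}\label{lem:period}
There is a compact $9$-cycle $\gamma$ in $p_0^{-1}(0)$ such that $p_0$ is a submersion along $\gamma$ and $\int_\gamma\omega/{\rm d}p_0\ne0$.
\end{lemma}

\begin{proof}
Throughout, we ignore nonzero constant factors. The map $(u_-,A,u_+)\mapsto Y_1$ is an open embedding into the variety of products $B_1B_2^\tp$, where $B_1,B_2$ are $6\times2$ matrices of rank two with $B_1^\tp B_1=B_2^\tp B_2=0$. This variety is the quotient of the space of such pairs by $\GL_2$. The form $\omega_1$ is the quotient of
\[
\frac{{\rm d}B_1}{{\rm d}(B_1^\tp B_1)}\wedge\frac{{\rm d}B_2}{{\rm d}(B_2^\tp B_2)}
\]
by the Haar form of $\GL_2$. Indeed, both are invariant under $(\mathsf U_-\rtimes\GL(L))\times\mathsf U_+$, which is transitive on our open set.

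Write the rows of $B_1$ as $a_i(1,z_i)$ and those of $B_2$ as $b_i(-z_i',1)$. The coordinates of $p_0$ are then $a_ib_i(z_i-z_i')$. We use $\GL_2$ to fix $z_1,z_2,z_3$ and to set $a_1=1$. For distinct $z_i$, consider the smooth surface
\[
K_z=\Bigl\{a\in\mathbb P^5:\ \sum a_i^2=\sum a_i^2z_i=\sum a_i^2z_i^2=0\Bigr\},
\]
with the residue $2$-form $\kappa_z$ given by these three equations. We have $a\in K_z$ and $b\in K_{z'}$. Also, ${\rm d}B_1\,{\rm d}B_2=\prod a_ib_i\cdot{\rm d}a\,{\rm d}b\,{\rm d}z\,{\rm d}z'$. Consider the locus where $z=z'$ and $\prod a_ib_i\neq0$. It meets our open set because $L$ and $L'$ are general. On this locus, $p_0$ is a submersion, and
\[
\frac{\omega}{{\rm d}p_0}\,=\,\eta\wedge\frac{{\rm d}b_1}{b_1}\wedge\frac{{\rm d}r}{r},\qquad\text{where}\quad\eta=\kappa_z(a)\wedge\kappa_z(b)\wedge{\rm d}z_4\wedge{\rm d}z_5\wedge{\rm d}z_6 .
\]
The form $\eta$ lives on the $7$-fold with fibers $K_z\times K_z$. Our open conditions involve neither $r$ nor the scale $b_1$ of $b$, so we may integrate these two variables over circles. It remains to show that $\eta$ is not exact on any dense Zariski open set.

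Set $P(t)=\prod(t-z_i)$. The points of $K_z$ are given by $a_i^2=f(z_i)/P'(z_i)$, where $f$ is a polynomial of degree at most two. For $f$ of degree at most five, the same substitution turns ${\rm d}a$ into ${\rm d}f/\sqrt{\prod f(z_i)}$. It turns the three quadrics into the top three coefficients of $f$, up to a unitriangular change. In terms of the roots $t_1,t_2$ of the quadratic $f$, we get
\[
\kappa_z=\frac{(t_1-t_2)\,{\rm d}t_1\wedge{\rm d}t_2}{\sqrt{P(t_1)P(t_2)}}.
\]
Hence the squared $L^2$-norm of $\eta$ is the integral of
\[
|t_1-t_2|^2\,|t_3-t_4|^2\,\prod_{j=1}^4\prod_{i=1}^6|t_j-z_i|^{-1}
\]
over $(t_1,\dots,t_4,z_4,z_5,z_6)\in\CC^7$.

The integrand has degree $-4$ in each of the ten points. So it defines a density on the moduli space $M_{0,10}$, and convergence can be tested on the normal crossing boundary of $\overline M_{0,10}$. A boundary divisor splits the points into two clusters of size at least two. Choose a cluster that contains $m\le3$ of the $z_i$. Suppose it contains $k$ of the $t_j$, and $l$ of the pairs $\{t_1,t_2\}$, $\{t_3,t_4\}$. Scaling this cluster gives the convergence condition
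\[
2(k+m-1)+2l-km\,>\,0.
\]
For $m=0,1,2,3$, the left side equals $2k-2+2l$, $\,k+2l$, $\,2+2l$, and $4-k+2l$. In each case it is positive.

So $\eta$ is square integrable, and it extends to a holomorphic form on any smooth projective compactification. A nonzero form of this kind is not exact on any dense Zariski open set, since global logarithmic forms inject into cohomology \cite[Section 3.2]{deligne}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max} for $n\ge6$]
For $h\in\CC$ and a $6\times6$ matrix $g$, let $p_{h,g}\colon\mathcal B\to\CC^6$ record the diagonal entries of $g\,(Y_1+hY_0+h^2Y_{-1})$. For $(w,h,g)$ near $(0,0,{\rm Id})$, the cycle $\gamma$ of Lemma~\ref{lem:period} deforms smoothly to cycles $\gamma_{w,h,g}$ in the fibers $p_{h,g}=w$. The period
\[
\Pi(w,h,g)=\int_{\gamma_{w,h,g}}\omega/{\rm d}p_{h,g}
\]
is holomorphic. Let $\sigma_t$ be the automorphism $A\mapsto tA$ of $\mathcal B$. Then $\sigma_t^*p_{h,g}=t\,p_{h/t,g}$, and $\sigma_t^*\omega=t^6\omega$ by \eqref{eq:haar}. So $\Pi(w/t,h/t,g)=\Pi(w,h,g)$ for $t$ near $1$. Since $\Pi$ is holomorphic at $(w,h)=0$, it depends only on $g$. We write it as $\Pi(g)$, and we note that $\Pi({\rm Id})\neq0$.

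Fix a small $h\neq0$. For $y$ in a small ball $U\subset\RR^6$, the cycle $\gamma'_{y,g}=\sigma_{1/h}(\gamma_{hy,h,g})$ consists of matrices $Y'\in\SO(6,\CC)$ such that $gY'$ has diagonal $y$. Its Gelfand--Leray period is $\Pi(g)$.

Let $v=(v_7,\dots,v_n)$ run over the orthonormal frames in $\RR^n$ with $v_{jj}>1-\varepsilon$ for all $j$. For small $\varepsilon$, these are close to the standard frame. Choose $g(v)\in\SO(n)$ close to the identity and smooth in $v$, with last columns $v$. Let $g'(v)$ be its upper left $6\times6$ block. Consider the real $d$-dimensional chain
\[
\Gamma=\bigl\{\,g(v)\cdot\diag(Y',{\rm Id}_{n-6})\ :\ Y'\in\gamma'_{y,g'(v)},\ y\in U,\ v\text{ as above}\,\bigr\}\ \subset\ \SO(n,\CC).
\]
The map $p=(y_{11},\dots,y_{nn})$ sends $\Gamma$ properly to $U'=U\times(1-\varepsilon,\infty)^{n-6}$, and $\Gamma$ has no boundary over $U'$.

To $x^\beta f(Y)$ we assign the distribution $\chi\mapsto\int_\Gamma f\cdot(\partial^\beta\chi)(p)\,\omega$ on $U'$. By Lemma~\ref{lem:model} and Stokes' Theorem, this assignment factors through $N$. It is $D_n$-linear if $x_i$ acts as $-\partial/\partial y_i$ and $\partial_i$ acts as $y_i$. On $\Gamma$, the form $\omega$ is the product of the invariant forms on the Stiefel manifold and on $\SO(6,\CC)$. So, up to a nonzero constant, the image of $[1]$ is
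\[
\chi\ \mapsto\ \int\chi(y,v_{77},\dots,v_{nn})\,\Pi(g'(v))\,dy\,dv .
\]
This distribution is nonzero, because $\Pi(g'(v))$ is close to $\Pi({\rm Id})$. It does not depend on $y_1$. Its annihilator is thus a proper left ideal that contains both $\Jd$ and $x_1$. Since $x_1\notin\Jd$, the ideal $\Jd$ is not maximal.
\end{proof}

\section{Compact Lie groups}\label{sec6}

We return to an arbitrary pair $(G,\pi)$ as in Section~\ref{sec2}. The first step is to express the rank geometrically. The pole order filtration used below is standard in twisted de Rham theory; see e.g.~\cite{ESY}. The relation between critical points and the Euler characteristic is due to Kaveh~\cite{kaveh}.

\begin{proposition}\label{prop:crit}
Let $\Theta$ be generic. The rank of $J_\pi$ is the number $\nu$ of critical points of $\varphi$ on $G_\CC$. It also equals $(-1)^{d-1}\chi(H)$, where $H\subset G_\CC$ is a generic level set of $\varphi$.
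\end{proposition}

\begin{proof}
Choose a smooth projective compactification $\overline G$ of $G_\CC$, with simple normal crossing boundary $B$, such that the embedding into $\CC^{n\times n}$ extends to a morphism $\overline G\to\mathbb P^{n^2}$. Let $B_\infty$ be the pullback of the hyperplane at infinity. Since $G_\CC$ is closed in $\CC^{n\times n}$, the support of $B_\infty$ is all of $B$.

The form ${\rm d}\varphi$ is a section of $\Omega^1(\log B)(B_\infty)$. On $G_\CC$, its zeros are simple for generic $\Theta$, because the forms ${\rm d}y_{ij}$ span each cotangent space. Near a boundary stratum $z_1=\dots=z_k=0$, write $\varphi=u/z^m$ with all $m_i>0$. Then $z^m{\rm d}\varphi={\rm d}u-u\sum m_i\,{\rm d}z_i/z_i$. A zero on the stratum would be a singular point of the divisor $u=0$ on that stratum. Bertini's Theorem excludes this, since the linear system has no base points on $B$. So the section has exactly $\nu$ zeros, and all are simple.

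For $\hbar\in\CC$, filter the complex $\Omega^\bullet(*B)$ with differential $\hbar\,{\rm d}+{\rm d}\varphi\wedge$ by the subcomplexes
\[
F_j^p=\Omega^p(\log B)\bigl((j+p)B_\infty\bigr),\qquad j\geq0 .
\]
Each quotient $F_j/F_{j-1}$ is a twist of the Koszul complex of ${\rm d}\varphi$ on $B_\infty$, so it is exact. Hence $F_0$ has the same hypercohomology as the whole complex. By Lemma~\ref{lem:model}, for $\hbar\ne0$ the space $\mathbb H^d(F_0)$ is the fiber of $M$ at $\Theta/\hbar$.

For $\hbar=0$, the complex $F_0$ is a Koszul complex. Its hypercohomology sits in degree $d$ and has dimension $\nu$. When $\hbar$ is a variable, the hypercohomology is finitely generated over $\CC[\hbar]$. By semicontinuity and constancy of the Euler characteristic, $\dim\mathbb H^d(F_0)=\nu$ for all but finitely many $\hbar$. We may assume $\Theta\notin\Sing(J_\pi)$, and then $\Theta/\hbar\notin\Sing(J_\pi)$ for all but finitely many $\hbar$. Therefore $\rank(J_\pi)=\nu$.

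The closure $\overline H$ is linearly equivalent to $B_\infty$, and $B+\overline H$ has normal crossings. The residue sequence and the logarithmic Gauss--Bonnet formula give
\[
\nu=\int_{\overline G}c_d\bigl(\Omega^1(\log B)(\overline H)\bigr)=\int_{\overline G}c_d\bigl(\Omega^1(\log(B+\overline H))\bigr)=(-1)^d\chi(G_\CC\setminus H).
\]
Since $\chi(G_\CC)=0$, this equals $(-1)^{d-1}\chi(H)$.
\end{proof}

\begin{corollary}
For the standard representation of $\SO(n)$, we have $\rank(J)=2^{n-1}$.
\end{corollary}

\begin{proof}
A matrix $Y\in\SO(n,\CC)$ is critical if and only if $Y^\tp\Theta$ is symmetric. So the critical points correspond to the symmetric square roots of $\Theta^\tp\Theta$ with determinant $\det\Theta$. For generic $\Theta$ there are $2^n$ square roots. All are symmetric, and half of them have this determinant.
\end{proof}

Fix a maximal torus of $G$, of dimension $r$. On the real span of its character lattice, let $d\lambda$ be the Lebesgue measure that gives the lattice covolume one. Let $\mathfrak C$ be the dominant chamber, $\rho$ the half sum of the positive roots, and $\partial_\alpha$ the derivative in the direction of the root $\alpha$. The leading term of Weyl's dimension formula is
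\[
\delta(\lambda)=\prod_{\alpha>0}\frac{\langle\lambda,\alpha\rangle}{\langle\rho,\alpha\rangle}.
\]
Let $P_\pi$ be the convex hull of the weights of $\pi$. The weights span the whole space and sum to zero, so the origin is an interior point. We set $\|\lambda\|_\pi=\min\{t\geq0:\lambda\in tP_\pi\}$.

\begin{theorem}\label{thm:rank}
For every $G$ and $\pi$ as in Section~\ref{sec2}, the annihilator of the normalizing constant has holonomic rank
\begin{equation}\label{eq:rank}
\rank(J_\pi)\,=\,\int_{\mathfrak C}\Bigl(\,\prod_{\alpha>0}(1-\partial_\alpha)\,\delta(\lambda)\Bigr)^{2}\,e^{-\|\lambda\|_\pi}\,d\lambda .
\end{equation}
\end{theorem}

\begin{proof}
The hypersurface $H$ is a generic hyperplane section for the sum of $\pi$ and the trivial representation, whose weight polytope is again $P_\pi$. Apply the part of order $i$ of the operator $\prod_{\alpha>0}(1+\partial_\alpha)(1+\partial'_\alpha)$ to $\delta(\lambda)\delta(\lambda')$, where $\partial'_\alpha$ acts on $\lambda'$. Setting $\lambda'=\lambda$ gives a homogeneous polynomial $F_i(\lambda)$ of degree $d-r-i$. Kiritchenko's adjunction formula \cite{kir1} and her formula for the intersection indices of Chern classes \cite[Theorem 1.2]{kir2} together state that
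\[
\chi(H)=\sum_{i=0}^{d-r}(-1)^{d-1-i}\,(d-i)!\int_{P_\pi\cap\mathfrak C}F_i\,d\lambda .
\]
By homogeneity,
\[
\int_{\mathfrak C}F_i\,e^{-\|\lambda\|_\pi}d\lambda=\int_0^\infty e^{-t}\int_{tP_\pi\cap\mathfrak C}F_i\,d\lambda\,dt=(d-i)!\int_{P_\pi\cap\mathfrak C}F_i\,d\lambda .
\]
The square in \eqref{eq:rank} equals $\sum_i(-1)^iF_i$. We conclude by Proposition~\ref{prop:crit}.
\end{proof}

Omitting the operators $1-\partial_\alpha$ from \eqref{eq:rank} gives the degree of $G_\CC$, which is the upper bound in \cite{fuli}. For $\SO(3)$, $\SO(4)$, and $\SO(5)$, the degrees are $8$, $40$, and $384$ by \cite{son}, while the ranks are $4$, $8$, and $16$.

\begin{example}
Let ${\rm SU}(2)$ act on binary forms of degree $m$. Here $\delta(\lambda)=\lambda$ and $\partial_\alpha=2\,d/d\lambda$. For odd $m$, the representation is faithful, and the rank is
\[
\int_0^\infty(\lambda-2)^2e^{-\lambda/m}\,d\lambda\,=\,2m^3-4m^2+4m .
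\]
For $m=2\ell$, we get the action of $\SO(3)$ on spherical harmonics of degree $\ell$. Its character lattice has index two, so the rank is $8\ell^3-8\ell^2+4\ell$. The cases $m=1$ and $\ell=1$ recover the ranks $2$ and $4$ that were computed in \cite{ALSS}.
\end{example}

We close with two questions that our results leave open. Theorem~\ref{thm:main} identifies the annihilator of $\tilde c$ with a restriction ideal, but it does not list generators for $n\ge4$. It would be useful to have such a list. One may also ask whether restriction to a Cartan subspace gives the full annihilator for every orbit of a polar representation. This would cover the Fisher model on Stiefel manifolds.

\begin{thebibliography}{99}
\begin{small}
\setlength{\itemsep}{-0.5mm}

\bibitem{ALSS} M.\,F.~Adamer, A.\,C.~L{\H o}rincz, A.-L.~Sattelberger, and B.~Sturmfels:
{\em Algebraic analysis of rotation data}, Algebraic Statistics {\bf 11} (2020), 189--211. Our numbering follows {\tt arXiv:1912.00396}.

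\bibitem{son} M.~Brandt, J.~Bruce, T.~Brysiewicz, R.~Krone, and E.~Robeva:
{\em The degree of ${\rm SO}(n)$}, Combinatorial Algebraic Geometry, Fields Inst. Commun. {\bf 80}, 2017.

\bibitem{deligne} P.~Deligne:
{\em Th\'eorie de Hodge II}, Publ. Math. IH\'ES {\bf 40} (1971), 5--57.

\bibitem{dunkl} C.\,F.~Dunkl:
{\em Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. {\bf 311} (1989), 167--183.

\bibitem{DJO} C.\,F.~Dunkl, M.\,F.\,E.~de Jeu, and E.\,M.~Opdam:
{\em Singular polynomials for finite reflection groups}, Trans. Amer. Math. Soc. {\bf 346} (1994), 237--256.

\bibitem{ESY} H.~Esnault, C.~Sabbah, and J.-D.~Yu:
{\em $E_1$-degeneration of the irregular Hodge filtration}, J. Reine Angew. Math. {\bf 729} (2017), 171--227.

\bibitem{fuli} L.~Fu and X.~Li:
{\em Hypergeometric $\mathcal D$-modules and exponential sums for reductive groups}, {\tt arXiv:2411.11215}.

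\bibitem{htt} R.~Hotta, K.~Takeuchi, and T.~Tanisaki:
{\em $D$-modules, Perverse Sheaves, and Representation Theory}, Progress in Mathematics {\bf 236}, Birkh\"auser, Boston, 2008.

\bibitem{dejeu} M.~de Jeu:
{\em Paley--Wiener theorems for the Dunkl transform}, Trans. Amer. Math. Soc. {\bf 358} (2006), 4225--4250.

\bibitem{kapranov} M.~Kapranov:
{\em Hypergeometric functions on reductive groups}, {\tt arXiv:alg-geom/9711011}.

\bibitem{kaveh} K.~Kaveh:
{\em Morse theory and Euler characteristic of sections of spherical varieties}, Transform. Groups {\bf 9} (2004), 47--63.

\bibitem{kir1} V.~Kiritchenko:
{\em Chern classes of reductive groups and an adjunction formula}, Ann. Inst. Fourier {\bf 56} (2006), 1225--1256.

\bibitem{kir2} V.~Kiritchenko:
{\em On intersection indices of subvarieties in reductive groups}, Mosc. Math. J. {\bf 7} (2007), 489--505; {\tt arXiv:math/0605695}.

\bibitem{koyama} T.~Koyama:
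{\em The annihilating ideal of the Fisher integral}, {\tt arXiv:1503.05261}.

\bibitem{lonergan} G.~Lonergan:
{\em A remark on descent for Coxeter groups}, {\tt arXiv:1707.01156}.

\bibitem{lorincz} A.\,C.~L{\H o}rincz:
{\em Holonomic functions and prehomogeneous spaces}, Selecta Math. {\bf 29} (2023); {\tt arXiv:2102.00766}.

\bibitem{opdam} E.\,M.~Opdam:
{\em Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group}, Compositio Math. {\bf 85} (1993), 333--373.

\bibitem{sei} T.~Sei, H.~Shibata, A.~Takemura, K.~Ohara, and N.~Takayama:
{\em Properties and applications of Fisher distribution on the rotation group}, J. Multivariate Analysis {\bf 116} (2013), 440--455.

\bibitem{solomon} L.~Solomon:
{\em Invariants of finite reflection groups}, Nagoya Math. J. {\bf 22} (1963), 57--64.

\end{small}
\end{thebibliography}
\end{document}
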